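\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\transp}{^{\mathsf{T}}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{obs}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Higher Ramanujan vector fields]{Higher Ramanujan vector fields: \\ a short proof of Fonseca's description of the tangent bundle}
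\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cB_g$ be the moduli stack over $\ZZ$ of principally polarized abelian schemes of relative dimension $g$ with a symplectic-Hodge basis. Fonseca obtained the higher Ramanujan vector fields from a description of $T_{\cB_g/\ZZ}$ in terms of de Rham cohomology. We give a short proof of this description, for every $g$ and with no prime inverted. We check directly that a tangent vector along which the universal basis is horizontal must vanish. Counting the equations that define $\cB_g$ then gives its smoothness, its dimension, and its tangent bundle in one step. The proof assumes neither the Kodaira-Spencer isomorphism nor any torsor structure on $\cB_g$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Eisenstein series $E_2,E_4,E_6\in\ZZ[\![q]\!]$ are linked by Ramanujan's relations \cite{ramanujan16}
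\begin{align}\label{R}\tag{R}
q\frac{dE_2}{dq}=\frac{E_2^2-E_4}{12},\qquad
q\frac{dE_4}{dq}=\frac{E_2E_4-E_6}{3},\qquad
q\frac{dE_6}{dq}=\frac{E_2E_6-E_4^2}{2}.
\end{align}
In 2008 Movasati \cite{movasati08} interpreted (\ref{R}) as a vector field on a moduli space of elliptic curves with a frame of their de Rham cohomology. In 2016 Fonseca \cite{fonseca16} constructed analogous vector fields, over $\ZZ$, for abelian varieties of any dimension. His construction rests on the computation of a tangent bundle, and the purpose of this note is to simplify that computation.

Let us state the result. For $g\ge1$, let $\cA_g$ be the moduli stack over $\ZZ$ of principally polarized abelian schemes of relative dimension $g$. The first de Rham cohomology $\cH_g$ of the universal family carries a Hodge subbundle $\cF_g$, a symplectic form $\langle\ ,\ \rangle$, and the Gauss-Manin connection $\nabla$. Let $\pi_g:\cB_g\to\cA_g$ be the stack of \emph{symplectic-Hodge bases}, that is, of symplectic bases
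\[
b=(b_1,\ldots,b_{2g})=(\omega_1,\ldots,\omega_g,\eta_1,\ldots,\eta_g)
\]
of $\cH_g$ with all $\omega_i$ in $\cF_g$. The same letters will denote the universal basis over $\cB_g$.

We write $\Gamma^2(\pi_g^*\cF_g^\vee)$ for the bundle of symmetric bilinear forms on $\pi_g^*\cF_g$. The \emph{Kodaira-Spencer morphism} $\kappa$ sends a vector field $\theta$ on $\cB_g$ to the form $(\alpha,\beta)\mapsto\langle\beta,\nabla_\theta\alpha\rangle$. Finally, $\cS_g\subset\pi_g^*\cH_g^{\oplus g}$ consists of the tuples $(\alpha_1,\ldots,\alpha_g)$ for which the matrix $(\langle\alpha_i,\eta_j\rangle)_{i,j}$ is symmetric.

\begin{theorem}[Fonseca, \cite{fonseca16} Theorem 5.4]\label{main}
The morphism
\[
c_g:T_{\cB_g/\ZZ}\longrightarrow\Gamma^2(\pi_g^*\cF_g^\vee)\oplus\pi_g^*\cH_g^{\oplus g},\qquad
\theta\longmapsto(\kappa(\theta),\nabla_\theta\eta_1,\ldots,\nabla_\theta\eta_g),
\]
is an isomorphism onto $\Gamma^2(\pi_g^*\cF_g^\vee)\oplus\cS_g$, which is a subbundle of the target.
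\end{theorem}

The original proof has four ingredients, which are combined by a comparison of ranks.
\begin{enumerate}
\item Symplectic linear algebra over a scheme shows that $\cB_g$ is a torsor over $\cA_g$ under the Siegel parabolic subgroup. This gives its smoothness and its dimension.
\item Forgetting the $\omega_i$ is shown to be an immersion of $\cB_g$ in an auxiliary stack.
\item The tangent sequence of that stack is split by regarding $\nabla$ as an Ehresmann connection.
\item The Kodaira-Spencer isomorphism $T_{\cA_g/\ZZ}\cong\Gamma^2(\cF_g^\vee)$ is quoted from Faltings and Chai \cite{FC90}.
\end{enumerate}
The later account in \cite{fonseca23} uses the same tools. More recently, Graham, van Hoften, and Howe (\cite{GHH26} 3.2) studied the tangent bundle of the analogous torsor over more general Shimura varieties, starting from the splitting of an Atiyah sequence by $\nabla$.

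We shall need none of (1)--(4). We treat the $2g$ vectors of $b$ on the same footing and prove the following statement, from which Theorem \ref{main} is obtained by cutting a matrix into blocks.

\begin{theorem}\label{matrix}
The Deligne-Mumford stack $\cB_g$ is smooth over $\ZZ$ of relative dimension $2g^2+g$, and
\[
\Theta:\theta\longmapsto\big(\langle b_i,\nabla_\theta b_j\rangle\big)_{1\le i,j\le 2g}
\]
is an isomorphism from $T_{\cB_g/\ZZ}$ onto the bundle $\Sym_{2g}(\cO_{\cB_g})$ of symmetric matrices.
\end{theorem}

The proof consists of two inequalities. By definition, $\cB_g$ is given over $\cA_g$ by $3g^2$ unknowns and $g^2+g(g-1)/2$ equations, so its tangent spaces have dimension at least $2g^2+g$. On the other hand, $\Theta$ is injective on each tangent space, so this dimension is at most $2g^2+g$. The first bound being attained, $\cB_g$ is smooth; the second being attained, $\Theta$ is bijective.

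Several of the ideas involved come from earlier work. The geometric step, Lemma \ref{key}, is the classical injectivity of the Kodaira-Spencer map (cf.\ \cite{oort71} and \cite{katz72} 1.4), which we prove from the definition of $\nabla$. Concluding by a comparison of dimensions is already a feature of \cite{fonseca16}. Writing $b$ by means of a block triangular matrix of unknowns, and characterizing vector fields by their connection matrices, is the method of Movasati and his collaborators over $\CC$ (\cite{movasati21}, \cite{CMY21}). In the language of differential geometry, Theorem \ref{matrix} expresses the familiar notion of a Cartan connection. Our contribution is the shortcut by which a single injectivity statement, together with the number of equations, replaces (1)--(4). The representability of $\cB_g\otimes\ZZ[1/2]$ by a scheme, a separate result of \cite{fonseca16}, is neither used nor reproved here.

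\subsection{Terminology and notations}

\subsubsection{} Bases are written as row vectors. We denote by $\Sym_n$ the symmetric matrices of order $n$; over any ring they form a free module of rank $n(n+1)/2$. Over an affine scheme, we identify quasi-coherent sheaves with modules.

\subsubsection{} Let $k$ be a field and $x:R\to k$ be a $k$-point of $U=\Spec R$. A \emph{tangent vector} at $x$ is a $\ZZ$-derivation $\xi:R\to k$, or equivalently an $R$-linear map $\Omega^1_{R/\ZZ}\to k$. These form a $k$-vector space $T_xU$. Each $\xi$ defines a point $x+\eps\xi$ of $U$ with values in $k[\eps]$, where $\eps^2=0$.

\subsubsection{}\label{jacobian} We use the Jacobian criterion in the following form (\cite{BLR90} 2.2, Proposition 7). Let $V$ be smooth over $\ZZ$ of relative dimension $n$, and let $B\subset V$ be defined by $r$ equations whose differentials are linearly independent at every point of $B$. Then $B$ is smooth over $\ZZ$ of relative dimension $n-r$.

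\section{The Gauss-Manin connection and the moduli stack $\cB_g$}\label{background}

This section lists the standard facts that we take for granted. Apart from the rigidity statement in \ref{abelian}, they are the foundations on which the objects of Theorem \ref{main} are defined.

\subsection{Abelian schemes and their de Rham cohomology}\label{abelian}

Let $X$ be an abelian scheme of relative dimension $g$ over $U=\Spec R$, with a principal polarization $\lambda:X\to X^t$. Put $H=H^1_{\dR}(X/R)$ and $F=H^0(X,\Omega^1_{X/R})$. There is an exact sequence
\[
0\longrightarrow F\longrightarrow H\longrightarrow H^1(X,\cO_X)\longrightarrow0
\]
of projective modules of ranks $g$, $2g$, $g$ (\cite{BBM82} 2.5), and $\Omega^1_{X/R}=\cO_X\otimes_RF$ (\cite{BLR90} 4.2). The polarization induces a perfect alternating form $\langle\ ,\ \rangle$ on $H$ for which $F$ is isotropic (\cite{BBM82} 5.1, \cite{DP94} Section 1). All of this commutes with base change.

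We also need \emph{rigidity} for abelian schemes over $k[\eps]$: a morphism preserving the origin is a homomorphism, and two homomorphisms that agree modulo $\eps$ are equal (\cite{GIT94} Corollaries 6.4 and 6.2).

\subsection{The Gauss-Manin connection}\label{GM}

Suppose that $R$ is smooth over $\ZZ$. Following Katz and Oda \cite{KO68}, $\nabla:H\to\Omega^1_{R/\ZZ}\otimes_RH$ is the connecting map in hypercohomology of
\[
0\longrightarrow\Omega^1_{R/\ZZ}\otimes_R\Omega^{\bullet-1}_{X/R}\longrightarrow
\Omega^\bullet_{X/\ZZ}\big/\big(\Omega^2_{R/\ZZ}\wedge\Omega^{\bullet-2}_{X/\ZZ}\big)\longrightarrow\Omega^\bullet_{X/R}\longrightarrow0.
\]
Thus, if we lift $\alpha\in F$ to absolute forms $\alpha^a\in\Omega^1_{X/\ZZ}(W_a)$ on an affine open cover $(W_a)$ of $X$, the image of $\nabla\alpha$ in $\Omega^1_{R/\ZZ}\otimes_RH^1(X,\cO_X)$ is, up to sign, the class of the \v{C}ech cocycle $(\alpha^{a'}-\alpha^a)$.

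The connection $\nabla$ is integrable. The form $\langle\ ,\ \rangle$ is horizontal, being defined by a first Chern class, which lifts to absolute de Rham cohomology:
\begin{align}\label{horizontal}
d\langle\alpha,\beta\rangle=\langle\nabla\alpha,\beta\rangle+\langle\alpha,\nabla\beta\rangle.
\end{align}
Over any $U$-scheme, smooth or not, $\nabla$ will denote the pullback connection; it retains these two properties. Contracting $\nabla\alpha$ with a tangent vector $\theta$ at a point $x$ gives an element $\nabla_\theta\alpha$ of the fiber of $H$ at $x$.

\subsection{The moduli stacks $\cA_g$ and $\cB_g$}\label{stacks}

By theorems of Mumford and Grothendieck, $\cA_g$ is a smooth Deligne-Mumford stack over $\ZZ$ of relative dimension $g(g+1)/2$ (\cite{GIT94} Theorem 7.9, \cite{oort71} 2.4.1). On its affine étale charts, $\cH_g$, $\cF_g$, $\langle\ ,\ \rangle$, and $\nabla$ are the objects just described. We assume no description of the tangent bundle of $\cA_g$. Only its rank will be used, and this number can be read over $\CC$ from the Siegel half-space.

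Since $\cF_g$ is isotropic and the form is alternating, a point $b=(\omega,\eta)$ of $\cF_g^{\oplus g}\oplus\cH_g^{\oplus g}$ is a symplectic-Hodge basis exactly when
\begin{align}\label{equations}
\langle\omega_i,\eta_j\rangle=\delta_{ij}\quad(1\le i,j\le g),\qquad
\langle\eta_i,\eta_j\rangle=0\quad(1\le i<j\le g).
\end{align}
Indeed, the Gram matrix of a solution is $J=\left(\begin{smallmatrix}0&\mathbf{1}_g\\-\mathbf{1}_g&0\end{smallmatrix}\right)$, which is invertible, so a solution is automatically a basis. Hence $\cB_g$ is, by its definition, affine over $\cA_g$; in particular it is a Deligne-Mumford stack.

\section{The vector bundle $T_{\cB_g/\ZZ}$}

In this section we prove Theorems \ref{matrix} and \ref{main}. We begin by showing that every non-zero tangent vector to $\cA_g$ moves the Hodge subbundle.

\subsection{Tangent vectors preserving the Hodge subbundle}\label{chart}

Fix an étale morphism $U=\Spec R\to\cA_g$, corresponding to $(X,\lambda)$, such that $H$ has a basis $e=(e_1,\ldots,e_{2g})$ whose first $g$ vectors form a basis of $F$. Such charts cover $\cA_g$. We do not require $e$ to be symplectic.

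\begin{lemma}\label{key}
Let $\xi$ be a tangent vector at a $k$-point $x$ of $U$. If $\nabla_\xi e_i\in F\otimes_Rk$ for $1\le i\le g$, then $\xi=0$.
\end{lemma}

\begin{proof}
Let $(X_0,\lambda_0)$ be the fiber at $x$. On an affine open cover $(W_a)$ of $X$, lift $e_1,\ldots,e_g$ to absolute forms $e_1^a,\ldots,e_g^a$. As $X$ is smooth over $R$ and the $e_i$ trivialize $\Omega^1_{X/R}$, we have
\[
\Omega^1_{W_a/\ZZ}=(\Omega^1_{R/\ZZ}\otimes_R\cO_{W_a})\oplus\cO_{W_a}e_1^a\oplus\cdots\oplus\cO_{W_a}e_g^a.
\]
By \ref{GM}, the hypothesis means that there are functions $f_i^a$ on $W_a\otimes_Rk$ with
\[
\xi(e_i^{a'}-e_i^a)=f_i^{a'}-f_i^a.
\]
Let $D_a:\Omega^1_{W_a/\ZZ}\to\cO_{W_a}\otimes_Rk$ be the $\cO_{W_a}$-linear map that extends $\xi$ and sends $e_i^a$ to $f_i^a$. The last equation says that $D_a(e_i^{a'})=f_i^{a'}$ on overlaps, so the $D_a$ glue to a map $D$.

The ring homomorphism $f\mapsto f|_{X_0}+\eps D(df)$ now defines a morphism $X_0\otimes_kk[\eps]\to X$ lying over $x+\eps\xi$. If $(X_\xi,\lambda_\xi)$ denotes the pullback of $(X,\lambda)$ by $x+\eps\xi$, we obtain a $k[\eps]$-morphism
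\[
h:X_0\otimes_kk[\eps]\longrightarrow X_\xi
\]
which is the identity modulo $\eps$, hence an isomorphism by flatness. Replacing $h$ by $h-h(0)$, we may assume that it also preserves the origin. By rigidity, $h$ is a homomorphism and $h^t\circ\lambda_\xi\circ h=\lambda_0\otimes_kk[\eps]$.

Thus the $k[\eps]$-points $x$ and $x+\eps\xi$ of $U$ have isomorphic images in $\cA_g$, by an isomorphism that is the identity modulo $\eps$. Infinitesimal liftings along the étale morphism $U\to\cA_g$ are unique, so $\xi=0$.
\end{proof}

\subsection{Proof of Theorem \ref{matrix}}

The statement is étale local, so we may work on $B=U\times_{\cA_g}\cB_g$, with $U$ as in \ref{chart}. Write
\[
b=eP,\qquad P=\begin{pmatrix}*&*\\0&*\end{pmatrix},
\]
with blocks of order $g$. The $3g^2$ free entries of $P$ are coordinates on $V=\mathbf{A}^{3g^2}_U$, and $B\subset V$ is defined by the equations (\ref{equations}). The relative dimension $n$ of the smooth $\ZZ$-scheme $V$ and the number $r$ of equations satisfy
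\[
n-r=\Big(\frac{g(g+1)}2+3g^2\Big)-\Big(g^2+\frac{g(g-1)}2\Big)=2g^2+g.
\]
Hence, for every point $x$ of $B$ with values in a field $k$,
\begin{align}\label{lower}
\dim_kT_xB\ \ge\ 2g^2+g\ =\ \dim_k\Sym_{2g}(k),
\end{align}
with equality if and only if the $r$ equations have independent differentials at $x$.

The functions $\langle b_i,b_j\rangle$ are constant on $B$, so (\ref{horizontal}) gives $\langle b_i,\nabla b_j\rangle=\langle b_j,\nabla b_i\rangle$. Therefore $\Theta$ takes symmetric values, and the formula defining it gives a linear map
\[
\Theta_x:T_xB\longrightarrow\Sym_{2g}(k).
\]
We claim that $\Theta_x$ is injective. Let $\theta$ be in its kernel, and let $\xi$ be the restriction of $\theta$ to $R$. Since $b$ is a basis and the form is perfect, $\nabla_\theta b=0$. By the Leibniz rule applied to $b=eP$, this reads
\begin{align}\label{leibniz}
\nabla_\xi e=-e(x)\,\theta(P)\,P(x)^{-1}.
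\end{align}
Both $\theta(P)$ and $P(x)^{-1}$ are block upper triangular, so $\nabla_\xi e_i\in F\otimes_Rk$ for $i\le g$. Lemma \ref{key} gives $\xi=0$, and then (\ref{leibniz}) gives $\theta(P)=0$. As $R$ and the entries of $P$ generate the ring of $B$, we get $\theta=0$.

It follows that (\ref{lower}) is an equality and that $\Theta_x$ is bijective, for every $x$. By \ref{jacobian}, $B$ is smooth over $\ZZ$ of relative dimension $2g^2+g$. Then $\Theta$ is a morphism of vector bundles which is bijective on every fiber, hence an isomorphism. \qed

\subsection{Proof of Theorem \ref{main}}

Cut $\Theta(\theta)$ into blocks of order $g$:
\[
\Theta(\theta)=\begin{pmatrix}K&L\\L\transp&N\end{pmatrix}.
\]
By Theorem \ref{matrix}, $\theta\mapsto(K,L,N)$ identifies $T_{\cB_g/\ZZ}$ with the bundle of triples in which $K$ and $N$ are symmetric and $L$ is arbitrary. The block $K$ is the matrix of $\kappa(\theta)$ in the basis $\omega$. As $b$ is symplectic, the last $g$ columns give $\nabla_\theta\eta=\eta L-\omega N$. Thus
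\[
c_g(\theta)=(K,\ \eta L-\omega N).
\]
Now every section $\alpha$ of $\pi_g^*\cH_g^{\oplus g}$ is uniquely of the form $\eta L-\omega N$ with $L$ and $N$ arbitrary, and $\langle\alpha_i,\eta_j\rangle=-N_{ji}$. So $\cS_g$ is the direct factor on which $N$ is symmetric, and the theorem follows. \qed

\section{The higher Ramanujan vector fields}

We finish by recovering the vector fields of \cite{fonseca16} and their commutativity. Recall that the Lie algebra $\mathfrak{sp}_{2g}$ consists of the matrices $M$ for which $JM$ is symmetric.

\begin{coro}\label{fields}
For every $M\in\mathfrak{sp}_{2g}(\ZZ)$ there is a unique vector field $v_M$ on $\cB_g$ such that $\nabla_{v_M}b=bM$. Moreover, $[v_M,v_{M'}]=v_{[M,M']}$.
\end{coro}

\begin{proof}
The equation $\nabla_\theta b=bM$ is equivalent to $\Theta(\theta)=JM$, so the first assertion follows from Theorem \ref{matrix}. As $\nabla$ is integrable and $M$, $M'$ are constant,
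\[
\nabla_{[v_M,v_{M'}]}b=\nabla_{v_M}(bM')-\nabla_{v_{M'}}(bM)=b\,(MM'-M'M),
\]
and uniqueness gives the second.
\end{proof}

For $1\le i\le j\le g$, let $E^{ij}\in\Sym_g(\ZZ)$ have entry $1$ in positions $(i,j)$ and $(j,i)$, and $0$ elsewhere. The \emph{higher Ramanujan vector field} $v_{ij}$ is $v_M$ for $M=\left(\begin{smallmatrix}0&0\\E^{ij}&0\end{smallmatrix}\right)$. It is characterized by
\[
\nabla_{v_{ij}}\omega=\eta E^{ij},\qquad\nabla_{v_{ij}}\eta=0.
\]
Equivalently, $c_g(v_{ij})=(E^{ij},0)$, which is the definition adopted in \cite{fonseca16}. The product of any two of these matrices $M$ is zero, so the $v_{ij}$ commute by Corollary \ref{fields}.

\begin{obs}
For $g=1$, the stack $\cB_1\otimes\ZZ[1/6]$ is an open subscheme of affine $3$-space, and in suitable coordinates $v_{11}$ is the vector field of the system (\ref{R}); see \cite{fonseca16} Section 6.
\end{obs}

\end{document}
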